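\documentclass[10pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Good Reduction is not a Derived Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Fourier--Mukai partner of a variety with good reduction need not have potentially good reduction. For every integer $m\geq 2$ we construct two derived equivalent threefolds over $\QQ$. One extends to a smooth projective scheme over $\ZZ$. The other has bad reduction at every prime dividing $m$, after any extension of the ground field. There are similar examples in every dimension at least three, including examples of general type. The proof uses an obstruction to good reduction that is not detected by Chow motives and passes to all smooth projective covers.
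\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be smooth projective varieties over a discretely valued field, with equivalent derived categories of coherent sheaves. If $X$ has good reduction, must $Y$ have good reduction, at least after extending the field?

The answer is yes in the classical cases. When the canonical bundle is ample or anti-ample, $X$ and $Y$ are isomorphic \cite{BO01}. Derived equivalent abelian varieties are isogenous \cite{Orlov}, so the N\'eron--Ogg--Shafarevich criterion applies \cite{ST}. For K3 surfaces in residue characteristic zero it follows from the monodromy criterion of Kulikov and Persson--Pinkham \cite{Kulikov,PP}. See \cite{LM} for mixed characteristic, and \cite{HT} for a study of the models of derived equivalent K3 surfaces. In dimension three, Fourier--Mukai partners have isomorphic $\ell$-adic Galois representations \cite{ACMV}, so these representations cannot detect a counterexample.

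Our main result, Theorem \ref{theorem-main}, is that the answer is no. For any field $K$ and any $\lambda\in K\setminus\{0,1\}$ we construct rational threefolds $X_\lambda$ and $Y_\lambda$ with equivalent derived categories and isomorphic Chow motives. The threefold $X_\lambda$ has good reduction at every discrete valuation of $K$, while $Y_\lambda$ has potentially good reduction only where $\lambda$ is a unit. This remains so if algebraic spaces are allowed as models. In particular, being the generic fibre of a smooth projective scheme over $\ZZ$ is not a derived invariant (Corollary \ref{coro-Z}). Examples of higher dimension and of general type are given in Corollary \ref{coro-general}.

The two threefolds are obtained by blowing up five lines in two different orders, a device familiar from Hironaka's example \cite[Appendix B]{Hartshorne}, and the equivalence is the flop equivalence of Bondal and Orlov \cite{BO95}. The difficulty is to exclude \emph{every} smooth model of $Y_\lambda$. Degenerations with trivial monodromy and no smooth filling are known, for instance from work of Voisin \cite{Voisin} and of Cynk and van Straten \cite{CvS}. For a rational variety, however, there is no canonical or minimal model with which a smooth model could be compared.

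This is handled by our second result, Theorem \ref{theorem-obstruction}. It says that if a smooth projective variety with potentially good reduction surjects onto a certain fibre product of two conic bundles over $\PP^1$, then the cross-ratio of the four singular fibres is a unit. The proof computes a local height pairing, in the sense of Beilinson and Bloch \cite{Beilinson,Bloch}, in two ways. It uses only intersection numbers of Cartier divisors.

Our examples are not minimal. We do not settle the question for varieties with nef canonical class, such as Calabi--Yau threefolds, and we do not treat surfaces.

\subsection{Notation}

A variety over a field is assumed to be geometrically integral, and $D^b(V)$ is the bounded derived category of coherent sheaves on $V$. Unless stated otherwise, $R$ is a discrete valuation ring (DVR) with fraction field $K$, residue field $k$ and valuation $v$. There is no restriction on the characteristics.

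\begin{definition}
A smooth projective variety $V$ over $K$ has good reduction if it is the generic fibre of a smooth proper algebraic space over $R$. It has potentially good reduction if, for some DVR $R'$ dominating $R$, with fraction field $K'$, the variety $V_{K'}$ has good reduction over $R'$.
\end{definition}

All the smooth models that we construct are projective schemes over $R$ itself. So the results do not change if one insists on projective models or on finite extensions.

\section{Background}

We recall the two tools that will be needed.

\subsection{Flops of ordinary double points}

The following is the simplest case of the flop equivalence of \cite{BO95}. We use Van den Bergh's form of it, which works over any field.

\begin{pro}\label{pro-flop}
Let $P$ be a projective threefold over $K$ whose geometric singular points are ordinary double points, and let $f:X\to P$ and $f':Y\to P$ be projective small resolutions. Suppose $X$ has a line bundle $L$ of degree $1$ on every exceptional curve, whose strict transform $L'$ on $Y$ has degree $-1$ on every exceptional curve. Then for every smooth projective variety $M$ over $K$ there is a $K$-linear exact equivalence $D^b(X\times M)\cong D^b(Y\times M)$.
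\end{pro}

\begin{proof}
Both morphisms have fibres of dimension at most one, and $Rf_\ast\OO_X=Rf'_\ast\OO_Y=\OO_P$. Locally on $P$, the bundles $\mathcal{T}=\OO_X\oplus L$ and $\mathcal{T}'=\OO_Y\oplus L'$ are tilting generators. By \cite[Section 3]{VdB}, they identify $D^b(X)$ and $D^b(Y)$ with the bounded derived categories of coherent modules over $f_\ast\mathcal{E}nd(\mathcal{T})$ and $f'_\ast\mathcal{E}nd(\mathcal{T}')$. These sheaves of algebras are reflexive, because $f$ and $f'$ are small. They agree over the smooth locus of $P$, so they are isomorphic. The same argument applies over $P\times M$.
\end{proof}

\subsection{Intersection numbers over a DVR}\label{section-intersection}

In this subsection $R$ is complete and $k$ is algebraically closed. Let $\cZ$ be an integral scheme, flat and projective of relative dimension $n$ over $R$. Call a tuple of Cartier divisors $D_0,\dots,D_n$ on $\cZ$ \textit{admissible} if their supports have no common point on the generic fibre $\cZ_K$. The product $D_0\cdots D_n\cdot[\cZ]$ is then a class of zero-cycles on the intersection of the supports, which lies in the special fibre $\cZ_k$. We write $(D_0\cdots D_n)$ for its degree.

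By \cite[Chapter 2 and Sections 20.1--20.3]{Fulton}, these numbers have the following properties.
\begin{enumerate}
\item[(I1)] They are symmetric. They are additive in each argument, provided that the tuples involved are admissible.
\item[(I2)] If $D_0$ and $D_1$ are disjoint on $\cZ_K$, then $\gamma=D_0\cdot D_1\cdot[\cZ]$ is a class of $(n-1)$-cycles on $\cZ_k$, and
\[
(D_0\cdots D_n)=\deg\big(c_1(\OO(D_2))\cdots c_1(\OO(D_n))\cap\gamma\big).
\]
In particular, $D_2,\dots,D_n$ then matter only up to linear equivalence.
\item[(I3)] The number $(\cZ_k\cdot D_1\cdots D_n)$ is the intersection number of $D_1,\dots,D_n$ on $\cZ_K$, which we denote by $(D_1\cdots D_n)_K$.
\end{enumerate}

In general these numbers are not invariant under linear equivalence. We will use the following instance of this.

\begin{lemma}\label{lemma-principal}
Let $g$ be a nonzero rational function on $\cZ$, and let $D_1,\dots,D_n$ be Cartier divisors. Suppose that $g$ is regular near $|D_1|\cap\cZ_K$, and takes the constant value $b\in K^\times$ on this set. Then
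\[
(\divi g\cdot D_1\cdots D_n)=v(b)\,(D_1\cdots D_n)_K .
\]
\end{lemma}

\begin{proof}
We have $\divi g=\divi(g/b)+v(b)\cZ_k$. By (I1) and (I3), we may therefore assume $b=1$, and must show that the left side is zero. Let $G$ be a component of the cycle $[D_1]$. If $G$ dominates $\Spec R$, then $g|_G=1$, and so $\divi g\cdot[G]$ is the zero cycle. Otherwise $G$ is projective over $k$. Its contribution then depends only on the line bundles attached to $\divi g,D_2,\dots,D_n$, and the first of these is trivial.
\end{proof}

\section{Two Derived Equivalent Threefolds}\label{section-construction}

Let $K$ be any field and fix $\lambda\in K\setminus\{0,1\}$. In $W=\PP^1\times\PP^1\times\PP^1$, with coordinates $(x,y,z)$, consider the five lines
\begin{align*}
C&=\{x=0,\ y=0\},\\
A_a&=\{x=0,\ z=a\}\quad\text{for } a\in\{0,\infty\},\\
B_b&=\{y=0,\ z=b\}\quad\text{for } b\in\{1,\lambda\}.
\end{align*}
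The last four are pairwise disjoint, and each of them meets $C$ transversally in one point. Write $\Lambda$ for their union.

\begin{definition}
The threefold $X_\lambda$ is obtained from $W$ by blowing up $C$ and then the strict transform of $\Lambda$. The threefold $N_\lambda$ is the blow-up of $W$ along $\Lambda$, and $Y_\lambda$ is the blow-up of $N_\lambda$ along the strict transform of $C$.
\end{definition}

Let $S$ be the blow-up of $\PP^1_x\times\PP^1_z$ at the points $(0,0)$ and $(0,\infty)$. Let $T$ be the blow-up of $\PP^1_y\times\PP^1_z$ at $(0,1)$ and $(0,\lambda)$. These are conic bundles over $\PP^1_z$, singular over $\{0,\infty\}$ and $\{1,\lambda\}$ respectively, and
\begin{equation}\label{eq-fibreproduct}
N_\lambda=S\times_{\PP^1_z}T.
\end{equation}

\begin{pro}\label{pro-equivalence}
The threefolds $X_\lambda$ and $Y_\lambda$ satisfy the hypotheses of Proposition \ref{pro-flop}. In particular, $D^b(X_\lambda)\cong D^b(Y_\lambda)$. Their Chow motives are also isomorphic.
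\end{pro}

\begin{proof}
Let $P$ be the blow-up of $W$ along the reduced curve $C\cup\Lambda$. Away from the four points of $C\cap\Lambda$, the threefolds $P$, $X_\lambda$ and $Y_\lambda$ coincide. Near each of the four points there are affine coordinates $(p,q,r)$ in which
\[
I_C=(p,q),\qquad I_\Lambda=(p,r),\qquad I_{C\cup\Lambda}=(p,qr).
\]
There $P$ has two charts. The chart $p=qrs'$ is smooth, and on it $I_C$ and $I_\Lambda$ are principal. The chart $ps=qr$ has one ordinary double point.

On the blow-up of $C$, the ideal $(p,qr)$ is the product of the ideal of the exceptional divisor and the ideal of the strict transform of $\Lambda$. Indeed, it is $q\cdot(p',r)$ in the chart $p=qp'$, and it is $(p)$ in the chart $q=pq'$. Hence $X_\lambda$ is the blow-up of $W$ in $I_C\cdot I_{C\cup\Lambda}$, which is the blow-up of $P$ in $I_C\OO_P$. In the same way, $Y_\lambda$ is the blow-up of $P$ in $I_\Lambda\OO_P$.

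The planes $p=q=0$ and $p=r=0$ belong to opposite rulings of the cone $ps=qr$. So $X_\lambda$ and $Y_\lambda$ are the two opposite small resolutions at each double point. The line bundle $I_C\OO_{X_\lambda}$ has degree $1$ on the four exceptional curves, and its strict transform has degree $-1$ on the four flopped curves.

Finally, each threefold is obtained from $W$ by blowing up five copies of $\PP^1_K$. By the blow-up formula, both motives are $\mathbf{1}\oplus\mathbb{L}^{\oplus 8}\oplus(\mathbb{L}^2)^{\oplus 8}\oplus\mathbb{L}^3$, where $\mathbb{L}$ is the Lefschetz motive.
\end{proof}

Next we construct smooth models. We use that the blow-up of a smooth projective $R$-scheme along a smooth closed $R$-subscheme is again smooth and projective over $R$.

\begin{pro}\label{pro-modelX}
Let $R$ be any Dedekind domain with fraction field $K$. Then $X_\lambda$ is the generic fibre of a smooth projective scheme over $R$.
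\end{pro}

\begin{proof}
Let $Q$ be the blow-up of $\PP^1_R\times_R\PP^1_R$ along the section $x=y=0$. The strict transforms $\ell_x$ and $\ell_y$ of $\{x=0\}$ and $\{y=0\}$ are disjoint copies of $\PP^1_R$. The points $0,\infty,1,\lambda$ extend to sections of $\PP^1_R$. Then $X_\lambda$ is the blow-up of the generic fibre of $Q\times_R\PP^1_R$ along the generic fibres of
\[
\ell_x\times\{0\},\qquad \ell_x\times\{\infty\},\qquad \ell_y\times\{1\},\qquad \ell_y\times\{\lambda\}.
\]
The first three of these are smooth over $R$ and pairwise disjoint. Blow them up. The fourth is disjoint from the first two. It meets the third in the preimage of the closed subscheme of $\Spec R$ on which the sections $1$ and $\lambda$ agree, and this is a Cartier divisor on $\ell_y\times\{\lambda\}$, possibly empty. Its strict transform is therefore still isomorphic to $\PP^1_R$. Blowing it up gives the required model.
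\end{proof}

\begin{lemma}\label{lemma-modelY}
Let $R$ be a DVR with fraction field $K$, and suppose $\lambda\in R^\times$. Then $Y_\lambda$ is the generic fibre of a smooth projective scheme over $R$.
\end{lemma}

\begin{proof}
Extend $S$ and $T$ to smooth projective $R$-schemes $S_R$ and $T_R$ by blowing up the closures of the two centres one after the other. The map $S_R\to\PP^1_R$ is smooth away from the sections $0,\infty$, and $T_R\to\PP^1_R$ is smooth away from the sections $1,\lambda$. Since $\lambda$ is a unit, at least one of the two maps is smooth over each point of $\PP^1_R$. Hence $S_R\times_{\PP^1_R}T_R$ is smooth over $R$.

Each centre is a Cartier divisor on the strict transform of $\{x=0\}$ or of $\{y=0\}$. These strict transforms therefore remain sections over $\PP^1_R$. Together they define a section of the fibre product, whose generic fibre is the strict transform of $C$. Blow it up.
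\end{proof}

\section{An Obstruction to Good Reduction}

The aim of this section is to prove a strong converse to Lemma \ref{lemma-modelY}.

\begin{theorem}\label{theorem-obstruction}
Let $V$ be a smooth projective variety over $K$ with a surjective morphism $V\to N_\lambda$. If $V$ has potentially good reduction, then $v(\lambda)=0$.
\end{theorem}

\subsection{Divisors on a smooth model}\label{section-smoothmodel}

Assume that $R$ is complete and $k$ is algebraically closed. Let $V$ be a smooth projective variety of dimension $n\geq3$ over $K$, and suppose it is the generic fibre of a smooth proper algebraic space $\cV$ over $R$.

Since $\cV$ is regular, the closure $\ol D$ of a divisor $D$ on $V$, taken with multiplicities, is a Cartier divisor. The special fibre $\cV_k$ is smooth and connected. So it is the only prime divisor not meeting $V$, and it is principal. It follows that $D\mapsto\ol D$ preserves linear equivalence.

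By Chow's lemma \cite[IV.3.1]{Knutson}, there is a birational morphism $\cZ\to\cV$ from an integral projective $R$-scheme. We define intersection numbers of Cartier divisors on $\cV$ by pulling them back to $\cZ$. Fix an ample divisor $H$ on $V$. For Cartier divisors $D_0,\dots,D_3$ on $\cV$ whose supports have no common point on $V$, put
\[
\langle D_0,D_1,D_2,D_3\rangle=(D_0\cdot D_1\cdot D_2\cdot D_3\cdot\ol H^{\,n-3}).
\]

\begin{lemma}\label{lemma-key}
Let $D_0$ and $D_1$ be divisors on $V$ with disjoint supports, and let $\ell$ be a prime invertible in $R$. For divisors $D_2,D_3$ on $V$, the number $\langle\ol D_0,\ol D_1,\ol D_2,\ol D_3\rangle$ depends only on the class
\[
[D_2]\cup[D_3]\in H^4(V_{\ol K},\QQ_\ell(2)),
\]
and it is zero if this class is zero. In particular, $\langle\ol D_0,\ol D_0,\ol D_1,\ol D_1\rangle=0$.
\end{lemma}

\begin{proof}
By (I2), the number is the degree of
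\[
c_1(\OO(\ol D_2))\,c_1(\OO(\ol D_3))\,c_1(\OO(\ol H))^{n-3}
\]
on a cycle in $\cZ_k$ that depends only on $D_0$ and $D_1$. This degree can be computed in $\ell$-adic cohomology. It is thus a linear function of the class
\[
c_1(\OO(\ol D_2))\cup c_1(\OO(\ol D_3))\in H^4(\cV,\QQ_\ell(2)).
\]
Since $\cV$ is smooth and proper over the strictly henselian ring $R$, the restriction map from this group to $H^4(V_{\ol K},\QQ_\ell(2))$ is an isomorphism. This proves the first assertion. For the last one, take $(D_2,D_3)=(D_0,D_1)$ and use (I1).
\end{proof}

\subsection{The cross-ratio as an intersection number}

We name some divisors on $N_\lambda$, using \eqref{eq-fibreproduct}. For $a\in\{0,\infty\}$, the fibre of $S$ over $z=a$ consists of an exceptional curve and the strict transform of $\{z=a\}$. Let $E_a$ and $E_a'$ be their pullbacks to $N_\lambda$. Let $\Sigma$ and $\Sigma'$ be the pullbacks of the strict transforms in $S$ of $\{x=0\}$ and $\{x=\infty\}$. For $b\in\{1,\lambda\}$, let $F_b$ be the pullback of the exceptional curve of $T$ over $z=b$.

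\begin{lemma}\label{lemma-relations}
For $a\in\{0,\infty\}$ and $b\in\{1,\lambda\}$, the following hold on $N_\lambda$.
\begin{enumerate}
\item[(a)] $\divi z=E_0+E_0'-E_\infty-E_\infty'$, and $\Sigma\sim\Sigma'-E_0-E_\infty$.
\item[(b)] Each of the pairs $(E_a',\Sigma)$, $(E_a,\Sigma')$, $(E_0,E_\infty)$, $(E_a,F_b)$ and $(E_a',F_b)$ is disjoint.
\item[(c)] $[F_1]^2=[F_\lambda]^2$ in geometric cohomology, and $\Sigma\cdot F_b^2=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the first three cases of (b) already hold on $S$. In the last two cases of (b), the divisors lie over different points of $\PP^1_z$. For (c), both classes $[F_b]^2$ are the pullback of minus the class of a point of $T$. A general fibre of $N_\lambda\to T$ maps isomorphically onto a fibre of $S\to\PP^1_z$, so it meets $\Sigma$ once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-obstruction}]
Passing to a DVR dominating $R$ does not affect whether $\lambda$ is a unit. So we may assume that we are in the situation of Section \ref{section-smoothmodel}. Pull the divisors of Lemma \ref{lemma-relations} back to $V$, keeping their names. Parts (a) and (b) and the equality $[F_1]^2=[F_\lambda]^2$ still hold, and
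\[
(\Sigma\cdot F_b^2\cdot H^{n-3})_K=-d,
\]
where $d>0$ is the degree of the generic fibre of $V\to N_\lambda$ with respect to $H$.

Regard $z$ as a rational function on $\cV$. For $b\in\{1,\lambda\}$, the divisors $\divi z$ and $\ol F_b$ are disjoint on $V$, so we may define
\[
I(b)=\langle\divi z,\ \ol\Sigma,\ \ol F_b,\ \ol F_b\rangle .
\]
The function $z$ has the constant value $b$ along $F_b$. Hence Lemma \ref{lemma-principal} gives
\begin{equation}\label{eq-value}
I(b)=-d\,v(b).
\end{equation}

We claim that $I(b)$ does not depend on $b$. On $\cV$ we have
\[
\divi z=\ol E_0+\ol{E_0'}-\ol E_\infty-\ol{E_\infty'}+c\,\cV_k
\]
for some integer $c$. Each summand is disjoint from $\ol F_b$ on $V$, so by (I1) we may treat the summands separately.

The contribution of $c\,\cV_k$ is $-cd$, by (I3).

The divisors $E_a'$ and $\Sigma$ are disjoint, and $[F_1]^2=[F_\lambda]^2$. So $\langle\ol{E_a'},\ol\Sigma,\ol F_b,\ol F_b\rangle$ is independent of $b$, by Lemma \ref{lemma-key}.

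It remains to consider $\ol E_a$. Write $\{0,\infty\}=\{a,a'\}$. Since $E_a$ and $F_b$ are disjoint, (I2) allows us to replace $\ol\Sigma$ by the linearly equivalent divisor $\ol{\Sigma'}-\ol E_{a'}-\ol E_a$. This gives
\[
\langle\ol E_a,\ol\Sigma,\ol F_b,\ol F_b\rangle
=\langle\ol E_a,\ol{\Sigma'},\ol F_b,\ol F_b\rangle
-\langle\ol E_a,\ol E_{a'},\ol F_b,\ol F_b\rangle
-\langle\ol E_a,\ol E_a,\ol F_b,\ol F_b\rangle .
\]
Apply Lemma \ref{lemma-key} to the disjoint pairs $(E_a,\Sigma')$, $(E_a,E_{a'})$ and $(E_a,F_b)$. It shows that the first two terms on the right are independent of $b$, and that the third is zero. This proves the claim.

By \eqref{eq-value}, we conclude that $v(\lambda)=v(1)=0$.
\end{proof}

\section{Reduction of Fourier--Mukai Partners}

We can now put the pieces together.

\begin{theorem}\label{theorem-main}
Let $K$ be a field and $\lambda\in K\setminus\{0,1\}$. The smooth projective rational threefolds $X_\lambda$ and $Y_\lambda$ over $K$ have $K$-linearly equivalent derived categories and isomorphic Chow motives. For every DVR $R$ with fraction field $K$:
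\begin{itemize}
\item $X_\lambda$ has a smooth projective model over $R$;
\item if $\lambda\in R^\times$, then so does $Y_\lambda$;
\item if $\lambda\notin R^\times$, then $Y_\lambda$ does not have potentially good reduction, and neither does any smooth projective variety admitting a surjective morphism to $Y_\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{pro-equivalence}. The models are given by Proposition \ref{pro-modelX} and Lemma \ref{lemma-modelY}. The last assertion follows from Theorem \ref{theorem-obstruction}, since $Y_\lambda$ surjects onto $N_\lambda$.
\end{proof}

Taking $K=\QQ$, and $R=\ZZ$ in Proposition \ref{pro-modelX}, we obtain:

\begin{coro}\label{coro-Z}
Let $m\geq2$ be an integer. The threefold $X_m$ extends to a smooth projective scheme over $\ZZ$. Its Fourier--Mukai partner $Y_m$ has potentially good reduction at a prime $p$ if and only if $p$ does not divide $m$.
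\end{coro}

Because the obstruction passes to covers, the phenomenon is not limited to rational threefolds.

\begin{coro}\label{coro-general}
Let $n\geq 3$.
\begin{enumerate}
\item[(a)] Over the fraction field of any DVR, there are derived equivalent smooth projective rational $n$-folds $X$ and $Y$ such that $X$ has a smooth projective model and $Y$ does not have potentially good reduction.
\item[(b)] Over $\CC((t))$, the same holds with ``rational'' replaced by ``of general type''.
\end{enumerate}
\end{coro}

\begin{proof}
Let $\lambda$ be a uniformiser. For (a), take $X=X_\lambda\times\PP^{n-3}$ and $Y=Y_\lambda\times\PP^{n-3}$, and apply Propositions \ref{pro-flop} and \ref{pro-equivalence} and Theorem \ref{theorem-main}.

For (b), let $R=\CC[[t]]$ and $\lambda=t$. Choose a complex curve $\Gamma$ of genus two with a double cover $\Gamma\to\PP^1$ that is unramified over $0,1,\infty$. Then $\Gamma_R\to\PP^1_R$ is \'etale over the four sections $0,\infty,1,\lambda$. Put
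\[
X'=X_\lambda\times_W\Gamma_K^3,\qquad Y'=Y_\lambda\times_W\Gamma_K^3 .
\]
Blowing up commutes with the flat base change $\Gamma_R^3\to(\PP^1_R)^3$. Each centre in the proof of Proposition \ref{pro-modelX} maps isomorphically onto the closure of one of our five lines, and its preimage is a disjoint union of copies of $\Gamma_R$. Hence $X'$ has a smooth projective model. For the same reason $Y'$ is smooth. Both are birational to $\Gamma_K^3$, and so are of general type.

The map $\Gamma_K^3\to W$ is \'etale over the four points of $C\cap\Lambda$. Therefore $X'$ and $Y'$ satisfy the hypotheses of Proposition \ref{pro-flop} over $P\times_W\Gamma_K^3$, where $P$ is as in the proof of Proposition \ref{pro-equivalence}. So $X=X'\times\Gamma_K^{n-3}$ and $Y=Y'\times\Gamma_K^{n-3}$ are derived equivalent. As $Y$ surjects onto $Y_\lambda$, it does not have potentially good reduction.
\end{proof}

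\noindent\textit{Remark.} One can see directly why the flop from $X_\lambda$ to $Y_\lambda$ does not extend to a flop of the special fibre. Suppose $v(\lambda)>0$. In the model of Proposition \ref{pro-modelX}, the flopping curve over $z=0$ specialises to a union of two rational curves, on which the canonical class has degrees $1$ and $-1$. Our construction thus depends on the canonical class not being nef.

\end{document}
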